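\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Lo}{\mathcal{L}_0}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Constancy of the {\L}ojasiewicz exponent]{A short proof of the constancy of the {\L}ojasiewicz exponent in non-degenerate deformations of surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brzostowski, Krasi\'nski and Oleksik showed that the \L ojasiewicz exponent does not change in a non-degenerate $\mu$-constant deformation of a surface singularity. We deduce their theorem directly from Kushnirenko's formula for the Milnor number.
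\end{abstract}
\maketitle

\section{Introduction}

Let $f\in\mathcal{O}_n$ be an \emph{isolated singularity}, that is, a holomorphic germ which vanishes at $0\in\C^n$ and has an isolated critical point there. Its \emph{Milnor number} is $\mu(f):=\dim_{\C}\mathcal{O}_n/(\partial_1f,\dots,\partial_nf)$. Its \emph{\L ojasiewicz exponent} $\Lo(f)$ is the infimum of those $\theta>0$ for which
\[
|\nabla f(\xi)|\geq C|\xi|^{\theta}
\]
holds near $0$ with some $C>0$. We shall use three classical facts about these numbers.

\begin{enumerate}
\item[(F1)] $\Lo(f)$ is the supremum of $\ord(\nabla f\circ\Phi)/\ord\Phi$ over non-zero holomorphic paths $\Phi:(\C,0)\to(\C^n,0)$, where the order of a vector is the least order of its components (see \cite{LT08}).
\item[(F2)] $\Lo(f)\leq\mu(f)$, because the ideal $(\partial_1f,\dots,\partial_nf)$ contains the $\mu(f)$-th power of the maximal ideal.
\item[(F3)] If $g\in\mathcal{O}_n$, $g(0)=0$ and $|\nabla g-\nabla f|\leq\frac12|\nabla f|$ near $0$, then $g$ is an isolated singularity with $\Lo(g)=\Lo(f)$ and $\mu(g)=\mu(f)$. The last equality is Rouch\'e's principle \cite[Appendix B]{Mil68}.
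\end{enumerate}

B.\ Teissier \cite{Tei77} showed that $\Lo$ is lower semi-continuous in $\mu$-constant families and asked whether it is constant. S.\ Brzostowski, T.\ Krasi\'nski and G.\ Oleksik \cite{BKO21} proved that it is, provided that $n=3$ and all members of the family are non-degenerate. The difficulty is that the Newton polyhedron may vary in such a family.

\begin{example}
The family $x^{15}+xy^7+z^5+ty^6z$ of J.\ Brian\c{c}on and J.-P.\ Speder \cite{BS75} is non-degenerate and $\mu$-constant for small $t$. Its Newton polyhedron gains the vertex $(0,6,1)$ when $t\neq0$.
\end{example}

The proof in \cite{BKO21}, the only one we know of, follows certain faces of the polyhedron case by case as new vertices appear. It rests on two substantial results. One is a formula for $\Lo$ in terms of these faces \cite{BKO20}, obtained by constructing branches of polar curves with the theorems of Bernstein and Maurer. The other is the classification of nested polyhedra with equal Newton numbers \cite{BKW19}. Singularities of order two need a further argument, which uses the topological invariance of $\Lo$ for plane curves.

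In this article we give a proof that uses none of these results. Apart from textbook facts, it needs only Kushnirenko's formula $\mu=\nu$. Call a point \emph{neutral} if adjoining it to the Newton polyhedron does not change the Newton number $\nu$. The exponents of the monomials in a non-degenerate $\mu$-constant deformation of $f$ are neutral. We observe that so are the points on the coordinate axes at any \emph{rational} distance $N>\Lo(f)+1$ from the origin. This observation replaces the construction of polar branches. A single volume count then applies to both kinds of points and gives a plane below which none of them lies. This plane bounds the exponent of the deformed singularity by $N-1$.

Several ingredients have predecessors. The volume count (Proposition \ref{volume}) is a weak form of \cite[Thm.\ 1]{BKW19}, extended to non-lattice points. The decomposition into pyramids comes from that paper; we shorten it by triangulating first, in the spirit of M.\ Furuya \cite{Fur04}. The plane just mentioned corresponds to the proximate faces of \cite{BKO20,BKO21}, and the path estimate \eqref{above} is standard (see e.g.\ \cite{Ole13}). The idea of bounding $\Lo$ from above by means of Newton numbers and integer points on the axes goes back to O.\ M.\ Abderrahmane \cite{Abd05}. More recently, B.\ Sigur{\dh}sson \cite{Sig25} expressed $\Lo$ in any dimension through Newton numbers of subdiagrams.

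\section{The Newton polyhedron and the Newton number}

From now on $n=3$. We write $x,y,z$ for the coordinates in both $\C^3$ and $\R^3$, and $e_1,e_2,e_3$ for the standard basis of $\R^3$. Let $\R_+:=[0,\infty)$.

For $0\neq f\in\mathcal{O}_3$ with $f(0)=0$, let $\supp f$ be the set of exponents of the monomials occurring in $f$. The \emph{Newton polyhedron} of $f$ is $\Gamma_+(f):=\conv(\supp f+\R_+^3)$, and $f$ is \emph{convenient} if $\Gamma_+(f)$ meets all three axes. For a compact face $S$ of $\Gamma_+(f)$, let $f_S$ be the sum of the terms of $f$ with exponents in $S$. The germ $f$ is \emph{non-degenerate} if no $f_S$ has a critical point in $(\C^*)^3$.

We also need polyhedra with non-integer vertices. A non-zero point of $\R^3_+$ is \emph{admissible} if each of its coordinates is either $0$ or at least $1$. By a \emph{polyhedron} we mean a set $\Gamma=\conv(Z+\R^3_+)$, where $Z$ is a finite set of admissible points meeting every axis. Its \emph{Newton number} is
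\[
\nu(\Gamma):=6V_3-2V_2+V_1-1.
\]
Here $V_3$ is the volume of $\R^3_+\setminus\Gamma$, $V_2$ is the total area of this set in the coordinate planes, and $V_1$ is its total length on the axes.

\begin{theorem}[Kushnirenko \cite{Kou76}]\label{kou}
If $f$ is convenient and non-degenerate, then $\mu(f)$ is finite and equals $\nu(\Gamma_+(f))$.
\end{theorem}

The next lemma is well known (cf.\ \cite[Lemma 3.7]{BO16}).

\begin{lemma}\label{generic}
Let $f$ be non-degenerate and let $k$ be a positive integer. For all but finitely many $c\in\C$, the germ $f+cx^k$ has support $\supp f\cup\{ke_1\}$ and is non-degenerate.
\end{lemma}

\begin{proof}
The claim on the support is clear. Each face polynomial of $f+cx^k$ is then $cx^k$, $f_S$ or $f_S+cx^k$, where $S$ is one of the finitely many compact faces of $\Gamma_+(f)$. Only the last kind can have a critical point in $(\C^*)^3$. By Euler's identity it vanishes at such a point, so $-c$ is a critical value of $f_S/x^k$ on $(\C^*)^3$. A Laurent polynomial has finitely many critical values.
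\end{proof}

For a polyhedron $\Gamma$ and an admissible point $P$, put $\Gamma[P]:=\conv(\Gamma\cup\{P\})$. Since $\R^3_+\setminus\Gamma$ is bounded, $\Gamma[P]$ contains $P+\R^3_+$ and is again a polyhedron. We say that $P$ is \emph{neutral} for $\Gamma$ if $\nu(\Gamma[P])=\nu(\Gamma)$.

The unbounded $2$-dimensional faces of $\Gamma$ lie in the coordinate planes, and the compact ones have normal vectors with positive coordinates. Fix a triangulation of the compact faces without new vertices, and call its triangles the \emph{triangles of $\Gamma$}. A side lying in a coordinate plane belongs to exactly one of them, and any other side belongs to exactly two. We use the following terms.

\begin{itemize}
\item A triangle is \emph{visible} from $P$ if $P$ lies strictly below its plane, that is, on the same side as the origin.
\item A triangle is \emph{thin} if two of its vertices lie in one coordinate plane and the third is at distance $1$ from that plane.
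\item A \emph{bridge} is a side with endpoints $(a,q,0)$ and $(b,0,m)$, where $\min(q,m)=1$.
\end{itemize}

\begin{proposition}\label{volume}
Let $\Gamma$ be a polyhedron and $P$ an admissible point. Then $\nu(\Gamma[P])\leq\nu(\Gamma)$. If $P$ is neutral, then:
\begin{enumerate}[\upshape 1.]
\item every triangle of $\Gamma$ visible from $P$ is thin;
\item if $P$ lies on the $x$-axis and $P\notin\Gamma$, then $\Gamma$ has a bridge.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $P\notin\Gamma$. A segment from $P$ to a point of $\Gamma$ first meets $\Gamma$ in a visible triangle. Hence $\Gamma[P]\setminus\Gamma$ is the union of the half-open segments $[P,X)$, with $X$ in a visible triangle. These segments meet each other only at $P$, and they miss every coordinate plane and axis not containing $P$.

Call a side $E$ of a visible triangle $T$ a \emph{base} of $T$ if it lies in a coordinate plane containing $P$. If $P$ is on an axis, let $V$ be the vertex of $\Gamma$ on that axis and put $\varepsilon:=|PV|>0$. Otherwise put $\varepsilon:=0$. Then
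\begin{equation}\label{drop}
\nu(\Gamma)-\nu(\Gamma[P])=\varepsilon+\sum_{T\text{ visible}}\delta(T),
\end{equation}
where
\[
\delta(T):=6\vol\conv(P,T)-\sum_{E\text{ a base of }T}2\area\conv(P,E).
\]
The point $P$ lies in at most two coordinate planes, each containing at most one side of $T$. So there are three possibilities.
\begin{enumerate}[a)]
\item $T$ has no base. Then $\delta(T)>0$.
\item $T$ has one base $E$. Then $\delta(T)=2(h-1)\area\conv(P,E)$, where $h\geq1$ is the distance of the third vertex from the coordinate plane of $E$.
\item $T$ has two bases. Then $P$ is on an axis, say the $x$-axis, and $T$ has vertices $V$, $(a,q,0)$, $(b,0,m)$ with $q,m\geq1$. Thus
\[
\varepsilon+\delta(T)=\varepsilon+\varepsilon(qm-q-m)=\varepsilon(q-1)(m-1).
\]
\end{enumerate}
Case c) occurs for at most one $T$, because only one side in a given coordinate plane ends at $V$. If it occurs, group $\varepsilon$ with that triangle. The right-hand side of \eqref{drop} is then a sum of non-negative terms, which proves the inequality.

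If the sum is zero, then a) does not occur, $h=1$ in b), and $\min(q,m)=1$ in c). This gives item 1. If in addition $\varepsilon>0$, then c) must occur, which gives item 2.
\end{proof}

Adjoining the vertices of the larger polyhedron one at a time, we obtain

\begin{corollary}\label{mono}
If $\Gamma\subset\Gamma'$ are polyhedra, then $\nu(\Gamma')\leq\nu(\Gamma)$. If equality holds, every admissible point of $\Gamma'$ is neutral for $\Gamma$.
\end{corollary}

\section{The main result}

A \emph{deformation} of an isolated singularity $f_0$ is a family $f_t=F(t,\cdot)$, where $F$ is a holomorphic germ at $0\in\C\times\C^3$ with $F(0,\cdot)=f_0$ and $F(t,0)=0$. We call it \emph{non-degenerate} if $f_t$ is non-degenerate for every small $t$, including $t=0$, and \emph{$\mu$-constant} if $\mu(f_t)=\mu(f_0)$ for every small $t$. The second assertion below is the main theorem of \cite{BKO21}.

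\begin{theorem}\label{main}
Let $f,g\in\mathcal{O}_3$ be non-degenerate isolated singularities such that $\Gamma_+(f)\subset\Gamma_+(g)$ and $\mu(f)=\mu(g)$. Then $\Lo(f)=\Lo(g)$.

In particular, if $(f_t)$ is a non-degenerate $\mu$-constant deformation of an isolated singularity $f_0\in\mathcal{O}_3$, then $\Lo(f_t)=\Lo(f_0)$ for small $t$.
\end{theorem}

We prepare the proof with two propositions. The first leads from the exponent to neutral points, and the second leads back.

\begin{proposition}\label{axes}
Let $f\in\mathcal{O}_3$ be a convenient non-degenerate isolated singularity. For every rational $N>\Lo(f)+1$, the points $Ne_1,Ne_2,Ne_3$ are neutral for $\Gamma:=\Gamma_+(f)$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $Ne_1$. Write $N=k/l$ with positive integers $k,l$, and put
\[
G(x,y,z):=f(x^l,y,z),\qquad H:=G+cx^k.
\]
The germ $G$ is convenient. It is non-degenerate, because $x\mapsto x^l$ is a local biholomorphism of $\C^*$. By Theorem \ref{kou} it is an isolated singularity. Choose $c$ for $G$ as in Lemma \ref{generic}.

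Take $\theta$ with $\Lo(f)<\theta<N-1$. Near the origin,
\[
|\nabla G(x,y,z)|\geq|x|^{l-1}\,|(\nabla f)(x^l,y,z)|\geq C|x|^{l-1+l\theta}.
\]
Since $l-1+l\theta<k-1$, we get $|\nabla H-\nabla G|=|ckx^{k-1}|\leq\frac12|\nabla G|$ near $0$. Hence $\mu(H)=\mu(G)$ by (F3).

The polyhedra $\Gamma_+(G)$ and $\Gamma_+(H)$ are the images of $\Gamma$ and $\Gamma[Ne_1]$ under the map $(x,y,z)\mapsto(lx,y,z)$. In the plane $x=0$ they coincide, and all other volumes, areas and lengths entering $\nu$ are multiplied by $l$. So Theorem \ref{kou} gives
\[
0=\mu(G)-\mu(H)=l\bigl(\nu(\Gamma)-\nu(\Gamma[Ne_1])\bigr).\qedhere
\]
\end{proof}

\begin{proposition}\label{bound}
Let $f,g$ be convenient and satisfy the hypotheses of Theorem \ref{main}. If $N\geq1$ and the points $Ne_1,Ne_2,Ne_3$ are neutral for $\Gamma:=\Gamma_+(f)$, then $\Lo(g)\leq N-1$.
\end{proposition}

\begin{proof}
Suppose that $\Lo(g)>N-1$.

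\emph{Step 1: a path.} By (F1) there is a path $\Phi=(\varphi_1,\varphi_2,\varphi_3)$ such that
\begin{equation}\label{bad}
\ord(\nabla g\circ\Phi)>k(N-1),\qquad\text{where } k:=\ord\Phi.
\end{equation}
Replacing any zero component by a high power of the parameter $s$ preserves \eqref{bad}. After permuting the variables, we may therefore write $\varphi_i=c_is^{kv_i}+\cdots$ with $c=(c_1,c_2,c_3)\in(\C^*)^3$, $v_1=1$ and $v_2,v_3\geq1$.

Let $d$ be the minimum of $\langle v,\cdot\rangle$ on $\Gamma_+(g)$, attained on the compact face $S$. Then
\[
\partial_ig\circ\Phi=\partial_ig_S(c)\,s^{k(d-v_i)}+\text{terms of higher order}.
\]
By non-degeneracy, $\partial_ig_S(c)\neq0$ for some $i$. So \eqref{bad} gives $d-v_i>N-1$, and hence
\begin{equation}\label{above}
\langle v,X\rangle>N\qquad\text{for all }X\in\Gamma_+(g).
\end{equation}

\emph{Step 2: a triangle that is not thin.} By \eqref{above} we have $Ne_1\notin\Gamma$, so $\Gamma$ has a bridge by Proposition \ref{volume}. Choose one for which the sum $q+m$ is largest. Interchanging $y$ and $z$ if necessary, we may write its endpoints as
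\[
A=(a,1,0),\qquad B=(b,0,m).
\]
Here $a$ is a positive integer, since $f$ has no linear terms.

In fact $a\geq2$. Otherwise, for large $M$, the polyhedron $\Gamma[Ne_3]$ contains the polyhedron $\Delta$ with vertices $(1,1,0)$, $Me_1$, $Me_2$, $Ne_3$. The region under $\Delta$ is a pyramid of height $N$ over a quadrilateral of area $M$, so
\[
\nu(\Delta)=2MN-2(M+MN)+(2M+N)-1=N-1.
\]
Then (F2), Theorem \ref{kou} and Corollary \ref{mono} give $\Lo(g)\leq\mu(g)=\nu(\Gamma)=\nu(\Gamma[Ne_3])\leq N-1$, contrary to our supposition.

The side $AB$ lies in no coordinate plane, so it belongs to two triangles of $\Gamma$. Projection along the $x$-axis is injective on the union of the compact faces. Hence these two triangles project to opposite sides of the line $y+z/m=1$, which contains the image of $AB$. Let $T$ be the one whose third vertex $Q=(Q_1,Q_2,Q_3)$ satisfies $Q_2+Q_3/m>1$.

Suppose that $T$ is thin. The relevant coordinate plane is not $x=0$, because $a\geq2$. If it is $y=0$, then $Q_2=0$ and $Q_3>m$, so $AQ$ is a bridge with a larger sum. If it is $z=0$, then $m=1$, $Q_3=0$ and $Q_2>1$, so $QB$ is a bridge with a larger sum. Both contradict the choice of $AB$. Thus $T$ is not thin.

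\emph{Step 3: the order of $\partial_2g$ along the path.} Write the plane of $T$ as $\langle u,X\rangle=D$, where $u=(1,u_2,u_3)$ has positive coordinates. By Proposition \ref{volume}, no neutral point lies below this plane. The points $Ne_1$ and $Ne_2$ are neutral by hypothesis, and the points of $\supp g$ are neutral by Theorem \ref{kou} and Corollary \ref{mono}. Therefore
\begin{equation}\label{plane}
D\leq N,\qquad D\leq Nu_2,\qquad\langle u,X\rangle\geq D\quad\text{for all }X\in\supp g.
\end{equation}
The first two inequalities give
\[
a=D-u_2\leq D(1-1/N)\leq N-1.
\]
By \eqref{above}, we have $\langle v,A\rangle>N\geq D=\langle u,A\rangle$, and likewise for $B$. This means that
\begin{equation}\label{weights}
v_2>u_2,\qquad v_3>u_3.
\end{equation}

Next, $A\in\supp g$. Indeed, $A\in\Gamma_+(g)$, so by \eqref{plane} it is a convex combination of points of $\supp g$ on the line $\{\langle u,X\rangle=D,\ z=0\}$. This line meets the $x$-axis at $De_1$, which is not in $\supp g$ by \eqref{above}. So all these points have $y\geq1$. Since $A$ has $y=1$, it is one of them.

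Thus $x^a$ occurs in $\partial_2g$. By \eqref{plane}, every monomial $x^py^qz^r$ of $\partial_2g$ satisfies $p+qu_2+ru_3\geq D-u_2=a$. By \eqref{weights}, it then satisfies $p+qv_2+rv_3>a$, unless it is $x^a$ itself. Consequently
\[
\ord(\partial_2g\circ\Phi)=ka\leq k(N-1),
\]
which contradicts \eqref{bad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Add generic multiples of $x^M$, $y^M$, $z^M$ to $f$ and to $g$, with $M$ large. By Lemma \ref{generic} and (F3), this preserves the hypotheses and both exponents. So we may assume that $f$ and $g$ are convenient. Put $\Gamma:=\Gamma_+(f)$ and $\Gamma':=\Gamma_+(g)$. Then $\nu(\Gamma)=\nu(\Gamma')$ by Theorem \ref{kou}.

Let $N>\min(\Lo(f),\Lo(g))+1$ be rational. By Proposition \ref{axes}, the three points $Ne_i$ are all neutral for $\Gamma$ or all neutral for $\Gamma'$. In the second case they are neutral for $\Gamma$ as well, since Corollary \ref{mono} gives
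\[
\nu(\Gamma)\geq\nu(\Gamma[Ne_i])\geq\nu(\Gamma'[Ne_i])=\nu(\Gamma')=\nu(\Gamma).
\]
Applying Proposition \ref{bound} to the pairs $(f,f)$ and $(f,g)$, we get $\max(\Lo(f),\Lo(g))\leq N-1$. As $N$ was arbitrary, $\Lo(f)=\Lo(g)$.

Finally, let $(f_t)$ be a deformation as in the statement. The finitely many vertices of $\Gamma_+(f_0)$ stay in $\supp f_t$ for small $t$. Hence $\Gamma_+(f_0)\subset\Gamma_+(f_t)$, and the first assertion applies to $f_0$ and $f_t$.
\end{proof}

\section{Concluding remarks}

Propositions \ref{axes} and \ref{bound}, the latter with $g=f$, also describe the exponent itself. The description involves no distinguished faces and has no exceptional case.

\begin{corollary}
If $f\in\mathcal{O}_3$ is a convenient non-degenerate isolated singularity and $\Gamma=\Gamma_+(f)$, then
\[
\Lo(f)+1=\inf\bigl\{N\geq1:\ \nu(\Gamma[Ne_i])=\nu(\Gamma)\text{ for }i=1,2,3\bigr\}.
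\]
\end{corollary}

The proof of Proposition \ref{axes} works in any number of variables, whereas Propositions \ref{volume} and \ref{bound} use $n=3$. F.\ Selyanin \cite{Sel20} has shown that new kinds of nested polyhedra with equal Newton numbers appear in higher dimensions, and we make no claim about Teissier's question for $n>3$.

\end{document}
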